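\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\Drk{{\rm Drk}}
\def\Krk{{\rm Krk}}
\def\lh{{\rm lh}}

\begin{document}

\title{A Polish group containing all CLI groups is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group is CLI if it has a compatible complete left-invariant metric. Malicki showed that no CLI group is universal for this class. We determine which Polish groups are. For a Polish group $L$, we prove:
\begin{enumerate}
\item $L$ contains all CLI groups iff $L$ contains all Polish groups;
\item $L$ contains all non-archimedean CLI groups iff $L$ contains $S_\infty$; and
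\item all CLI groups are quotients of $L$ iff all Polish groups are.
\end{enumerate}

We also obtain a dichotomy for the hierarchy of Ding and Wang: either $L$ involves $S_\infty$, or there is a countable ordinal $\alpha$ such that all non-archimedean CLI groups involved in $L$ are $\alpha$-CLI.
\end{abstract}
\maketitle

\section{Introduction}

A Polish group is called {\it CLI} if its topology is induced by a complete left-invariant metric, and {\it non-archimedean} if every neighborhood of its identity includes an open subgroup. Up to isomorphism, the non-archimedean Polish groups are the closed subgroups of the infinite symmetric group $S_\infty$ (cf.~\cite[Theorem 1.5.1]{BK}). For Polish groups $G$ and $L$, we say that $L$ {\it contains} $G$ if $G$ is topologically isomorphic to a closed subgroup of $L$. We say that $G$ is a {\it quotient} of $L$ if there is a continuous homomorphism of $L$ onto $G$, and that $L$ {\it involves} $G$ if $G$ is a quotient of a closed subgroup of $L$. The group $L$ is {\it universal} if it contains all Polish groups, and {\it surjectively universal} if all Polish groups are quotients of it. Groups of the first kind were found by Uspenskij~\cite{uspenskij}, and groups of the second kind by Ding~\cite{ding}. The second property does not imply the first \cite{DLP}.

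Becker~\cite{becker} proved the topological Vaught conjecture for CLI groups, and he raised the question of whether this class has a universal member. Malicki~\cite{malicki} showed that the class is coanalytic and not Borel. He deduced that no CLI group contains all CLI groups, or has all of them as quotients. Ding and Wang~\cite{DW} then divided the non-archimedean CLI groups into a proper hierarchy of length $\omega_1$, whose levels are the {\it $\alpha$-CLI} groups. Allison and Panagiotopoulos~\cite{AP} did the same for all CLI groups with their {\it $\alpha$-balanced} groups, and proved that the class of CLI groups is complete coanalytic. On non-archimedean groups the two hierarchies agree up to a shift of the index \cite{DW2}.

These results say that a Polish group lying above the whole hierarchy cannot be CLI. They do not say how large it has to be. Our main theorem is that it has to be as large as possible.

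\begin{theorem}\label{main}
Let $L$ be a Polish group.
\begin{enumerate}
\item[(1)] If $L$ contains all CLI groups, then $L$ is universal.
\item[(2)] If all CLI groups are quotients of $L$, then $L$ is surjectively universal.
\item[(3)] If $L$ involves all CLI groups, then $L$ involves all Polish groups.
\end{enumerate}
In each clause, the hypothesis for non-archimedean CLI groups gives the conclusion for non-archimedean Polish groups. In particular, if $L$ contains all non-archimedean CLI groups, then $L$ contains $S_\infty$.
\end{theorem}

The model for this statement comes from Banach spaces. Szlenk~\cite{szlenk} proved that there is no universal separable reflexive space, and Bourgain~\cite{bourgain} proved that a separable space containing all separable reflexive spaces contains all separable spaces. Theorem~\ref{main} is related to Malicki's theorem in the same way. As in the work of Bourgain and of Bossard~\cite{bossard}, the proof goes through a family of objects indexed by trees.

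\begin{theorem}\label{trees}
For every Polish group $G$ there is a Borel map $T\mapsto G_T$ from trees on $\omega$ to Polish groups such that:
\begin{enumerate}
\item[(1)] if $T$ is well-founded, then $G_T$ is CLI;
\item[(2)] if $T$ is ill-founded, then $G_T$ contains $G$, and $G$ is a quotient of $G_T$;
\item[(3)] if $G$ is non-archimedean, then so is every $G_T$.
\end{enumerate}
\end{theorem}

It follows that the universal groups form a complete analytic set, as do the surjectively universal groups, and that no Borel set separates either class from the CLI groups (Corollary~\ref{complete}).

The main difficulty in Theorem~\ref{trees} is to obtain $G$ as a subgroup. We put a discrete copy of a countable dense subgroup of $G$ at each node of the tree, and we want these copies to converge along every branch. At each node, infinitely many groups must therefore be amalgamated over a finite part of that dense subgroup. The amalgam has to preserve given left-invariant distances, and it has to remain CLI. Lemma~\ref{amalgam} achieves this inside a semidirect product whose kernel is a free group with a two-sided invariant Graev pseudometric. Graev metrics were used earlier to amalgamate groups with two-sided invariant metrics, by Slutsky~\cite{slutsky} and by Doucha~\cite{doucha}. Here the distances being amalgamated are only left-invariant.

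Clause (1) of Theorem~\ref{main} cannot be proved from the ranks alone. For example, ${\rm Aut}(\mathbb Q,<)$ contains the automorphism group of every countable linear order, and hence CLI groups of arbitrarily high rank (cf.~\cite{AP}). But it is torsion-free, so it does not contain $S_\infty$. For involvement of $S_\infty$, on the other hand, the ranks do suffice.

\begin{theorem}\label{dichotomy}
For every Polish group $L$, exactly one of the following holds:
\begin{enumerate}
\item[(1)] $L$ involves $S_\infty$;
\item[(2)] there is $\alpha<\omega_1$ such that every non-archimedean CLI group involved in $L$ is $\alpha$-CLI.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{dichotomy} rests on Allison's characterization~\cite{allison} of the non-archimedean groups that involve $S_\infty$. Together with a theorem of Hjorth~\cite{hjorth}, it shows that alternative (2) is equivalent to the topological Vaught conjecture on analytic sets for $L$.

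\section{Preliminaries}

We use \cite{kechris} and \cite[Chapter 2]{gaobook} as references for descriptive set theory and for Polish groups. The identity of every group is written $1$.

A sequence $(g_j)$ in a topological group is {\it left-Cauchy} if $g_j^{-1}g_l\to1$ as $j,l\to\infty$, and {\it right-Cauchy} if $g_jg_l^{-1}\to1$. In a Polish group, a sequence with both properties converges. Consequently, a continuous homomorphism from a dense subgroup of a Polish group into a Polish group extends continuously to the whole group. Likewise, a topological isomorphism between dense subgroups of Polish groups extends to a topological isomorphism. A continuous surjective homomorphism of Polish groups is open. Closed subgroups, quotients and countable products of CLI groups are CLI, and $S_\infty$ is not CLI.

\begin{lemma}\label{criterion}
Let $\Lambda$ be a dense subgroup of a Polish group $H$. If every left-Cauchy sequence in $\Lambda$ is right-Cauchy, then $H$ is CLI.
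\end{lemma}

\begin{proof}
Let $d$ be a compatible left-invariant metric on $H$, and let $(h_j)$ be $d$-Cauchy. Choose $g_j\in\Lambda$ with $d(g_j,h_j)<2^{-j}$. Then $(g_j)$ is left-Cauchy, hence right-Cauchy, hence convergent. So $(h_j)$ converges.
\end{proof}

\begin{lemma}\label{onto}
Let $\varphi:H\to G$ be a continuous homomorphism of Polish groups with dense image. Suppose that $\overline{\varphi(U)}$ is a neighborhood of $1$ whenever $U$ is a neighborhood of $1$. Then $\varphi$ is onto.
\end{lemma}

\begin{proof}
By the hypothesis, the preimage of a closed nowhere dense set is nowhere dense. So $\varphi(H)$ is not meager. It is an analytic subgroup, so it is open by Pettis' theorem. Being dense, it equals $G$.
\end{proof}

Fix a universal Polish group $\mathbb U$. The {\it space of Polish groups} $\mathcal P$ is the set of closed subgroups of $\mathbb U$ with the Effros Borel structure. It is a standard Borel space.

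\begin{lemma}\label{analytic}
The relations ``$L$ involves $H$'', ``$H$ is a quotient of $L$'' and ``$L$ contains $H$'' are analytic subsets of $\mathcal P\times\mathcal P$.
\end{lemma}

\begin{proof}
Let $(U_k)$ be a basis of open neighborhoods of $1$ in $\mathbb U$. We claim that $L$ involves $H$ iff there is a sequence $(l_j,h_j)$ enumerating a subgroup of $L\times H$ such that
\begin{enumerate}
\item[(a)] $\{h_j:j<\omega\}$ is dense in $H$;
\item[(b)] $\forall k\,\exists m\,\forall j\,(l_j\in U_m\Rightarrow h_j\in U_k)$;
\item[(c)] $\forall k\,\exists m\,\forall j\,(h_j\in U_m\Rightarrow\exists i\,(h_i=h_j\wedge l_i\in U_k))$.
\end{enumerate}
Given such a sequence, (b) says that $l_j\mapsto h_j$ is a well-defined continuous homomorphism. Its extension to the closure of $\{l_j:j<\omega\}$ is onto $H$, by (a), (c) and Lemma~\ref{onto}.

Conversely, let $\varphi$ be a continuous homomorphism of a closed subgroup $L_0$ of $L$ onto $H$. Take a countable dense subgroup of $H$, choose a countable dense subset of the fiber over each of its elements, and let $(l_j)$ enumerate the subgroup generated by the chosen points. Put $h_j=\varphi(l_j)$. Since $\varphi$ is continuous and open, (a)--(c) hold and the $l_j$ are dense in $L_0$.

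For quotients, we require in addition that the $l_j$ be dense in $L$. For containment, we replace (c) by $\forall k\,\exists m\,\forall j\,(h_j\in U_m\Rightarrow l_j\in U_k)$. All of these conditions are Borel.
\end{proof}

In order to treat the general and the non-archimedean cases together, we let $\boxplus$ stand for one of two operations on $[0,1]$:
$$a\boxplus b=\min\{1,a+b\}\qquad\mbox{or}\qquad a\boxplus b=\max\{a,b\}.$$
Both are associative, commutative, monotone and continuous, and both satisfy $\max\{a,b\}\le a\boxplus b\le a+b$. A {\it seminorm} on a group $\Lambda$ is a map $N:\Lambda\to[0,1]$ such that
$$N(1)=0,\qquad N(g^{-1})=N(g),\qquad N(gh)\le N(g)\boxplus N(h).$$
Pseudometrics will also take values in $[0,1]$ and satisfy the triangle inequality for $\boxplus$. A seminorm $N$ gives the left-invariant pseudometric $N(g^{-1}h)$.

A countable family of seminorms on a countable group $\Lambda$ defines a topology through these pseudometrics. It is a group topology, possibly not Hausdorff, provided every inner automorphism is continuous at $1$. In that case we write $\widehat\Lambda$ for the two-sided completion of $\Lambda/\overline{\{1\}}$. This is a Polish group, and its topology is defined by the continuous extensions of the seminorms. If $\boxplus=\max$, then $\widehat\Lambda$ is non-archimedean. For a subgroup $\Lambda_0$ of $\Lambda$, we write $\overline{\Lambda_0}$ for the closure of its image in $\widehat\Lambda$.

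Next we recall a version of Graev's construction~\cite{graev}, in terms of matches (cf.~\cite{DG}, and \cite{gao13} for ultrametrics). Let $(X,\sigma)$ be a pseudometric space, and let $F(X)$ be the free group with generators $[\xi]$, $\xi\in X$. A {\it match} of a word $[\xi_1]^{\epsilon_1}\cdots[\xi_m]^{\epsilon_m}$, where $\epsilon_p=\pm1$, is a partition of $\{1,\dots,m\}$ into pairs such that
\begin{enumerate}
\item[(1)] $\epsilon_p=-\epsilon_q$ for each pair $\{p,q\}$; and
\item[(2)] there are no pairs $\{p,q\},\{p',q'\}$ with $p<p'<q<q'$.
\end{enumerate}
The {\it weight} of the match is the $\boxplus$-sum of $\sigma(\xi_p,\xi_q)$ over its pairs. For a word $w$, let $\|w\|$ be the least weight of a match of $w$, and let $\|w\|=1$ if there is no match. The empty word has $\|w\|=0$.

\begin{lemma}\label{graev}
The number $\|w\|$ depends only on the element of $F(X)$ that $w$ represents. It defines a conjugation-invariant seminorm on $F(X)$, and $\|[\xi][\eta]^{-1}\|=\sigma(\xi,\eta)$.
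\end{lemma}

\begin{proof}
Let $w'$ arise from $w$ by inserting $[\xi]^\epsilon[\xi]^{-\epsilon}$ at positions $p,p+1$. A match of $w$ extends to a match of $w'$ of the same weight. Conversely, take a match of $w'$. If $\{p,p+1\}$ is one of its pairs, remove it. Otherwise, replace the pairs $\{p,q\}$ and $\{p+1,q'\}$ by $\{q,q'\}$. This yields a match of $w$, and by the triangle inequality its weight is not larger. So $\|w\|=\|w'\|$.

The seminorm axioms follow by concatenating and reversing matches. Pairing the two outer letters gives $\|[\xi]^\epsilon w[\xi]^{-\epsilon}\|\le\|w\|$, and conjugation invariance follows. The last assertion is clear.
\end{proof}

A {\it tree on $\omega$} is a subset $T$ of $\omega^{<\omega}$ closed under initial segments. The length of $s\in\omega^{<\omega}$ is $\lh(s)$, and for $i<\omega$ we put $T_i=\{s:i^\frown s\in T\}$. A {\it branch} of $T$ is a $z\in\omega^\omega$ with $z|m\in T$ for all $m$. The tree is {\it well-founded} if it has no branch. If $T$ is well-founded and non-empty, each $T_i$ has smaller rank than $T$. The well-founded trees form a complete coanalytic set; in particular this set is not analytic.

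\section{Construction of the groups $G_T$}

Throughout this section, we fix a Polish group $G$, a countable dense subgroup $D$ of $G$, and a compatible left-invariant metric on $G$ bounded by $1$. If $G$ is non-archimedean, we choose an ultrametric and let $\boxplus=\max$. Otherwise $\boxplus$ is the truncated sum. We write $|g|$ for the distance from $g$ to $1$.

We begin with the amalgamation step.

\begin{definition}\label{defP}
Let $(K_i)_{i\in I}$ be a family of groups. Put $K=\bigoplus_iK_i$ and $X=\{(i,x):i\in I,\ x\in K_i\}$. The group $K$ acts on $X$ by $k\cdot(i,x)=(i,k_ix)$, and therefore on $F(X)$ by automorphisms. Define
$$P=F(X)\rtimes K.$$
Each element of $P$ is uniquely of the form $wk$ with $w\in F(X)$ and $k\in K$. We call $w$ its {\it free part}. The generators of $F(X)$ are written $[i,x]$, so that $k[i,x]k^{-1}=[i,k_ix]$.

For $x\in K_i$, let $x^{(i)}$ be the corresponding element of $K$. Define homomorphisms $\pi_i:P\to K_i$ and $e_i:K_i\to P$ by
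$$\pi_i(wk)=k_i,\qquad e_i(x)=[i,1]\,x^{(i)}\,[i,1]^{-1}=[i,1][i,x]^{-1}x^{(i)}.$$
\end{definition}

Note that $\pi_i\circ e_i$ is the identity, and that $\pi_j\circ e_i$ is trivial for $j\ne i$. Note also that if $M$ is a $K$-invariant seminorm on $F(X)$, then $wk\mapsto M(w)$ is a seminorm on $P$.

Suppose now that we are given a finite set $S\subseteq D$ with $1\in S$, homomorphisms $\iota_i:D\to K_i$, and seminorms $M_i$ on $K_i$. Put $d_i(x,y)=M_i(x^{-1}y)$ and
\begin{equation}\label{sigma}
\sigma((i,x),(j,y))=\left\{\begin{array}{ll}\max_{b\in S}d_i(x\iota_i(b),y\iota_i(b)), & i=j,\cr 1, & i\ne j.\end{array}\right.
\end{equation}
This is a $K$-invariant pseudometric on $X$. So the seminorm $\|\cdot\|$ on $F(X)$ given by Lemma~\ref{graev} is $K$-invariant too.

\begin{lemma}\label{amalgam}
Assume that $M_i(\iota_i(g))=|g|$ for all $i\in I$ and $g\in D$. Then there is a seminorm $N$ on $P$ such that
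\begin{enumerate}
\item[(1)] $N(e_i(x))=M_i(x)$ for all $i\in I$ and $x\in K_i$;
\item[(2)] $N\big(e_i(\iota_i(b))^{-1}e_j(\iota_j(b))\big)=0$ for all $i,j\in I$ and $b\in S$;
\item[(3)] $N(wk)\le\|w\|$ for all $w\in F(X)$ and $k\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\it chain} is a word
$$u=[i_1,x_1][i_1,y_1]^{-1}\cdots[i_m,x_m][i_m,y_m]^{-1}\qquad(m\ge0)$$
together with labels $b_0,\dots,b_m\in S$ such that $b_0=b_m=1$. Its {\it cost} $c(u)$ is the $\boxplus$-sum of the numbers
$$d_{i_r}\big(x_r\iota_{i_r}(b_{r-1}),\ y_r\iota_{i_r}(b_r)\big),\qquad 1\le r\le m.$$
For $w\in F(X)$ and $k\in K$, define
$$N(wk)=\inf\{c(u)\boxplus\|u^{-1}w\|:u\mbox{ is a chain}\}.$$
Chains can be concatenated, and $c(uu')=c(u)\boxplus c(u')$. They can also be inverted, or translated by elements of $K$, without changing the cost. Since $\|\cdot\|$ is conjugation-invariant and $K$-invariant, it follows that $N$ is a $K$-invariant seminorm on $F(X)$. Hence it is a seminorm on $P$.

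The empty chain gives (3). For (2), let $i\ne j$, $x=\iota_i(b)$ and $y=\iota_j(b)$. The free part of $e_i(x^{-1})e_j(y)$ is
$$[i,1][i,x^{-1}]^{-1}[j,1][j,y]^{-1}.$$
With the labels $1,b,1$, this is a chain of cost $d_i(1,x^{-1}x)\boxplus d_j(y,y)=0$. In (1), the chain $[i,1][i,x]^{-1}$ gives $N(e_i(x))\le M_i(x)$. It remains to prove the reverse inequality.

Consider the disjoint pseudometric spaces $(K_j,d_j)$, $j\in I$, together with the space $S$, in which $b$ and $b'$ have distance $|b^{-1}b'|$. By assumption, $b\mapsto y\iota_j(b)$ is an isometric map of $S$ into $K_j$ for every $y\in K_j$. A {\it walk} is a finite sequence of consecutive steps of the following kinds:
\begin{enumerate}
\item[(a)] a move between two points of the same space;
\item[(b)] a jump from $b\in S$ to $y\iota_j(b)\in K_j$, which records the letter $[j,y]$;
\item[(c)] a jump from $y\iota_j(b)\in K_j$ to $b\in S$, which records the letter $[j,y]^{-1}$.
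\end{enumerate}
The {\it length} of a walk is the $\boxplus$-sum of the distances covered by its moves. Its {\it record} is the word formed by the letters of its jumps.

{\sl Claim.} If a walk from $z\in K_i$ to $z'\in K_i$ has length $\ell$, and its record has a match of weight $\theta$, then $d_i(z,z')\le\ell\boxplus\theta$.

We use induction on the number of jumps. If there are none, this is the triangle inequality. We may assume $\theta<1$, so that matched letters have the same index in $I$. A non-empty match pairs two consecutive letters. Between the two corresponding jumps the walk stays in one space, and we may merge its moves there into a single, possibly trivial, move. Let the two letters come from $(j,y)$ and $(j,y')$, and put $\delta=\sigma((j,y),(j,y'))$.

{\sl Case 1:} The letters are $[j,y][j,y']^{-1}$. This part of the walk passes through points $b$, $y\iota_j(b)$, $y'\iota_j(b')$, $b'$. We replace it by a move from $b$ to $b'$. The distance covered is
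$$|b^{-1}b'|=d_j(y\iota_j(b),y\iota_j(b'))\le d_j(y\iota_j(b),y'\iota_j(b'))\boxplus\delta.$$

{\sl Case 2:} The letters are $[j,y]^{-1}[j,y']$. This part of the walk passes through points $y\iota_j(b)$, $b$, $b'$, $y'\iota_j(b')$. We replace it by a move inside $K_j$. The distance covered is
$$d_j(y\iota_j(b),y'\iota_j(b'))\le|b^{-1}b'|\boxplus\delta.$$

In both cases the new walk has the same endpoints and length at most $\ell\boxplus\delta$. The remaining pairs form a match of its record, whose weight $\theta'$ satisfies $\delta\boxplus\theta'=\theta$. The inductive hypothesis now proves the Claim.

Finally, let $x\in K_i$, let $w=[i,1][i,x]^{-1}$, and let $u$ be any chain. Its labels describe a walk from $1\in S$ to $1\in S$ with record $u$ and length $c(u)$. Add a first jump from $1\in K_i$ and a last jump to $x\in K_i$. The new record $[i,1]^{-1}u[i,x]$ is conjugate to $uw^{-1}$, so its seminorm is $\|u^{-1}w\|$. If this record has a match, the Claim gives
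$$M_i(x)=d_i(1,x)\le c(u)\boxplus\|u^{-1}w\|.$$
If it has none, the right-hand side is $1$ and the inequality is trivial. Hence $M_i(x)\le N(e_i(x))$.
\end{proof}

We now iterate this step along the full tree $\omega^{<\omega}$.

Let $I=\omega\cup\{*\}$. For a group $A$, let $\Phi(A)$ be the group $P$ of Definition~\ref{defP} with $K_*=D$ and $K_i=A$ for $i<\omega$. An inclusion $A\le B$ induces an inclusion $\Phi(A)\le\Phi(B)$, and $\Phi$ preserves increasing unions. Put
$$\Gamma^0=\{1\},\qquad\Gamma^{h+1}=\Phi(\Gamma^h),\qquad\Gamma=\bigcup_h\Gamma^h.$$
Here the inclusion $\Gamma^{h+1}\le\Gamma^{h+2}$ is the one induced by $\Gamma^h\le\Gamma^{h+1}$. Then $\Gamma$ is a countable group, and
$$\Gamma=\Phi(\Gamma)=F(X)\rtimes K,\qquad\mbox{where }K_*=D\mbox{ and }K_i=\Gamma\mbox{ for }i<\omega.$$
In particular, $\pi_i$ and $e_i$ are endomorphisms of $\Gamma$ for $i<\omega$. We write $\iota$ for $e_*:D\to\Gamma$.

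Fix finite sets $S_0\subseteq S_1\subseteq\cdots$ with union $D$ and $1\in S_0$. Given a sequence $(N_n)$ of seminorms on $\Gamma$, let $\sigma_n$ be the pseudometric \eqref{sigma} for the data
$$S=S_n,\qquad(\iota_*,M_*)=({\rm id}_D,|\cdot|),\qquad(\iota_i,M_i)=(\iota,N_{n+1})\quad(i<\omega).$$
Let $\|\cdot\|_n$ be the corresponding seminorm on $F(X)$.

\begin{lemma}\label{norms}
There is a sequence $(N_n)$ of seminorms on $\Gamma$ such that, for all $n,i<\omega$,
\begin{enumerate}
\item[(N1)] $N_n(\iota(g))=|g|$ for $g\in D$;
\item[(N2)] $N_n(e_i(p))=N_{n+1}(p)$ for $p\in\Gamma$;
\item[(N3)] $N_n\big(\iota(b)^{-1}e_i(\iota(b))\big)=0$ for $b\in S_n$;
\item[(N4)] $N_n(wk)\le\|w\|_n$ for $w\in F(X)$ and $k\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_h\subseteq[0,1]^{\omega\times\Gamma}$ be the set of sequences of seminorms satisfying these conditions for all $n<h$. For fixed $w$, the number $\|w\|_n$ depends continuously on finitely many values of $N_{n+1}$. So $C_h$ is closed.

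To see that $C_h$ is non-empty, put $N_n(p)=|\pi_*(p)|$ for $n\ge h$. These seminorms satisfy (N1). Whenever $N_{n+1}$ satisfies (N1), Lemma~\ref{amalgam} provides an $N_n$ satisfying (N1)--(N4). So we can choose $N_{h-1},\dots,N_0$ in turn. The sets $C_h$ decrease, and by compactness they have a common point.
\end{proof}

We fix such a sequence for the rest of the section.

\begin{definition}
For $n<\omega$, define a seminorm $\nu_n$ on $\Gamma$ by
$$\nu_n(wk)=\left\{\begin{array}{ll}\|w\|_n, & k_*=1,\cr 1, & k_*\ne1.\end{array}\right.$$
For $s=(s_0,\dots,s_{m-1})\in\omega^{<\omega}$, put
$$\pi_s=\pi_{s_{m-1}}\circ\cdots\circ\pi_{s_0},\qquad e_s=e_{s_0}\circ\cdots\circ e_{s_{m-1}}.$$
Both maps are the identity when $s$ is empty. Let $\tau_n$ be the topology on $\Gamma$ defined by the seminorms $\nu_{n+\lh(s)}\circ\pi_s$, $s\in\omega^{<\omega}$.
\end{definition}

Thus a sequence of elements $wk$ tends to $1$ in $\tau_n$ iff
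\begin{equation}\label{conv}
\|w\|_n\to0,\quad k_*=1\mbox{ eventually},\quad k_i\to1\mbox{ in }\tau_{n+1}\mbox{ for each }i<\omega.
\end{equation}
By (N4), we have $N_n\le\nu_n$.

\begin{lemma}\label{grouptop}
Each $\tau_n$ is a group topology.
\end{lemma}

\begin{proof}
Let $C$ be the subgroup of those $p\in\Gamma$ such that, for every $n$, conjugation by $p$ and by $p^{-1}$ is $\tau_n$-continuous at $1$. We must show $C=\Gamma$. Fix $n$, and let $wk$ run through a sequence as in \eqref{conv}.

First, let $p\in K$ with $p_i\in C$ for all $i<\omega$. Conjugation by $p^{\pm1}$ preserves the seminorm of the free part, and it conjugates each $k_i$ by $p_i^{\pm1}$. So $p\in C$.

Next, let $\xi\in X$ and $\epsilon=\pm1$. Then
$$[\xi]^\epsilon\,wk\,[\xi]^{-\epsilon}=[\xi]^\epsilon w[k\cdot\xi]^{-\epsilon}\,k,$$
and the free part of this element has seminorm at most $\|w\|_n+\sigma_n(\xi,k\cdot\xi)$. If $\xi=(*,g)$, then $k\cdot\xi=\xi$ eventually, so $[*,g]\in C$. Together with the previous paragraph, this gives $\iota(D)\subseteq C$. If $\xi=(i,x)$ with $i<\omega$ and $x\in C$, then
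$$\sigma_n(\xi,k\cdot\xi)=\max_{b\in S_n}N_{n+1}\big((x\iota(b))^{-1}k_i\,(x\iota(b))\big)\to0,$$
because $x\iota(b)\in C$ and $N_{n+1}\le\nu_{n+1}$. So $[i,x]\in C$.

We have shown that $\Gamma^h\subseteq C$ implies $\Gamma^{h+1}\subseteq C$. Hence $C=\Gamma$.
\end{proof}

\begin{definition}
Let $\widehat\Gamma$ be the completion of $(\Gamma,\tau_0)$. For a tree $T$ on $\omega$, let $\Gamma_T$ be the subgroup of $\Gamma$ generated by $\bigcup_{s\in T}e_s(\iota(D))$.
\end{definition}

By checking the generators, we see that $\pi_i(\Gamma_T)\subseteq\Gamma_{T_i}$ for every $i<\omega$.

\begin{lemma}\label{wf}
If $T$ is well-founded, then $\overline{\Gamma_T}$ is CLI.
\end{lemma}

\begin{proof}
We prove by induction on the rank of $T$ that, for every $n$, each $\tau_n$-left-Cauchy sequence in $\Gamma_T$ is $\tau_n$-right-Cauchy. This suffices by Lemma~\ref{criterion}. If $T$ is empty, then $\Gamma_T$ is trivial.

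Let $p_j=w_jk^j$ be a $\tau_n$-left-Cauchy sequence in $\Gamma_T$, and put $u_{jl}=k^j(k^l)^{-1}\in K$. The sequence $\pi_*(p_j)$ is eventually constant. For $i<\omega$, the sequence $\pi_i(p_j)$ is $\tau_{n+1}$-left-Cauchy in $\Gamma_{T_i}$, so it is $\tau_{n+1}$-right-Cauchy by the inductive hypothesis. By \eqref{conv}, $u_{jl}\to1$ in $\tau_n$. The $K$-component of $p_jp_l^{-1}$ is $u_{jl}$, so it only remains to show that $\nu_n(p_jp_l^{-1})\to0$.

The free part of $p_j^{-1}p_l$ is a $K$-translate of $w_j^{-1}w_l$. Since $\|\cdot\|_n$ is $K$-invariant and conjugation-invariant,
$$\|w_jw_l^{-1}\|_n=\|w_j^{-1}w_l\|_n\to0.$$
Given $\varepsilon>0$, we can therefore fix $w\in F(X)$ such that $\|w_jw^{-1}\|_n\le\varepsilon$ for all large $j$. Write
$$p_jp_l^{-1}=(w_jw^{-1})\,(wu_{jl}w^{-1})\,(ww_l^{-1}).$$
The middle factor tends to $1$ by Lemma~\ref{grouptop}. So $\limsup_{j,l}\nu_n(p_jp_l^{-1})\le2\varepsilon$.
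\end{proof}

\begin{lemma}\label{illf}
If $T$ is ill-founded, then $\overline{\Gamma_T}$ contains $G$.
\end{lemma}

\begin{proof}
Let $z$ be a branch of $T$. For $n\le m$, define a homomorphism
$$\varphi_{n,m}=e_{z(n)}\circ\cdots\circ e_{z(m-1)}\circ\iota:D\to\Gamma,$$
with $\varphi_{m,m}=\iota$. Then $\varphi_{0,m}(D)\subseteq\Gamma_T$. Write $\Delta_n(p,q)=N_n(p^{-1}q)$. By (N1) and (N2),
\begin{equation}\label{iso}
\Delta_n(\varphi_{n,m}(g),\varphi_{n,m}(g'))=|g^{-1}g'|\qquad(g,g'\in D).
\end{equation}
By (N2) and (N3), $\Delta_n(\varphi_{n,m}(b),\varphi_{n,m+1}(b))=0$ for $b\in S_m$. Hence
\begin{equation}\label{agree}
\Delta_n(\varphi_{n,m}(b),\varphi_{n,m'}(b))=0\qquad(n\le m\le m',\ b\in S_m).
\end{equation}

We compute the seminorms that define $\tau_0$. Let $\lh(s)=n<m\le m'$. If $s\ne z|n$, then $\pi_s\circ\varphi_{0,m}$ is trivial. If $s=z|n$, then $\pi_s\circ\varphi_{0,m}=e_{z(n)}\circ\varphi_{n+1,m}$. For $i<\omega$ and $p,q\in\Gamma$, Lemma~\ref{graev} gives
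$$\nu_n(e_i(p)^{-1}e_i(q))=\sigma_n((i,p),(i,q))=\max_{b\in S_n}\Delta_{n+1}(p\iota(b),q\iota(b)).$$
By \eqref{agree}, for $b\in S_n$ the element $\iota(b)=\varphi_{n+1,n+1}(b)$ is at $\Delta_{n+1}$-distance $0$ from both $\varphi_{n+1,m}(b)$ and $\varphi_{n+1,m'}(b)$. Since $\Delta_{n+1}$ is left-invariant, we obtain, for $s=z|n$ and $g,g'\in D$,
\begin{equation}\label{formula}
\nu_n\big(\pi_s(\varphi_{0,m}(g)^{-1}\varphi_{0,m'}(g'))\big)=\max_{b\in S_n}\Delta_{n+1}\big(\varphi_{n+1,m}(gb),\varphi_{n+1,m'}(g'b)\big).
\end{equation}

Take $g=g'$ in \eqref{formula}. By \eqref{agree}, the right-hand side is $0$ as soon as $gS_n\subseteq S_m$. So the sequence $(\varphi_{0,m}(g))_m$ is $\tau_0$-left-Cauchy. The same holds for $g^{-1}$, so it is also right-Cauchy. Thus it has a limit $\varphi(g)\in\overline{\Gamma_T}$, and $\varphi$ is a homomorphism on $D$.

Now take $m=m'$ and $g=1$ in \eqref{formula}, apply \eqref{iso}, and let $m\to\infty$. We find that the extension of $\nu_n\circ\pi_s$ to $\widehat\Gamma$ takes, at $\varphi(g')$, the value
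$$\max_{b\in S_n}|b^{-1}g'b|\quad\mbox{if }s=z|n,\qquad\quad0\quad\mbox{if }s\ne z|n.$$
Each $S_n$ is finite and contains $1$. So $\varphi(g')\to1$ in $\widehat\Gamma$ iff $g'\to1$ in $G$. Therefore $\varphi$ is a topological embedding of $D$, and it extends to an isomorphism of $G$ onto a closed subgroup of $\overline{\Gamma_T}$.
\end{proof}

To obtain $G$ as a quotient, a simpler construction is enough.

\begin{definition}
For $g\in D$ and $s\in\omega^{<\omega}$, let $g_s:\omega^{<\omega}\to D$ take the value $g$ on $s$ and its extensions, and the value $1$ elsewhere. Let $\Lambda$ be the group generated by these functions under pointwise multiplication. For a tree $T$, let $\Lambda_T$ be generated by the $g_s$ with $g\in D$ and $s\in T$.

We give $\Lambda$ the topology defined by the seminorm $\|f\|_\infty=\sup_t|f(t)|$ together with, for each $t\in\omega^{<\omega}$, the seminorm that equals $0$ if $f(t)=1$ and equals $1$ otherwise.
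\end{definition}

Every $f\in\Lambda$ has finite range, so this is a group topology.

\begin{lemma}\label{quot}
If $T$ is well-founded, then $\overline{\Lambda_T}$ is CLI. If $T$ is ill-founded, then $G$ is a quotient of $\overline{\Lambda_T}$.
\end{lemma}

\begin{proof}
For $f\in\Lambda$ and $i<\omega$, put $f_i(t)=f(i^\frown t)$. Let $f\in\Lambda_T$. If $T_i\ne\emptyset$, then $f_i\in\Lambda_{T_i}$. The function $f_i$ is constant with value $f(\emptyset)$ whenever $T_i=\emptyset$, and also for all but finitely many $i$.

For well-founded $T$, we show by induction on the rank that every left-Cauchy sequence $(f^j)$ in $\Lambda_T$ is right-Cauchy. We may assume $T\ne\emptyset$. For each $t$, the sequence $f^j(t)$ is eventually constant, so we only need $\|f^j(f^l)^{-1}\|_\infty\to0$. After dropping finitely many terms and multiplying on the left by a constant function, we may assume that $f^j(\emptyset)=1$ for all $j$. For each $i$, the sequence $(f^j_i)_j$ is then trivial or left-Cauchy in $\Lambda_{T_i}$. By the inductive hypothesis, it is right-Cauchy.

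Given $\varepsilon>0$, choose $j_0$ such that $\|(f^{j_0})^{-1}f^j\|_\infty\le\varepsilon$ for $j\ge j_0$. For all $i$ outside a finite set, $f^{j_0}_i$ is trivial, and so $\|f^j_i(f^l_i)^{-1}\|_\infty\le2\varepsilon$ for $j,l\ge j_0$. For the finitely many other $i$, the same bound holds when $j,l$ are large. This completes the induction, and Lemma~\ref{criterion} applies.

Now let $z$ be a branch of $T$. For $f\in\Lambda_T$, let $\psi(f)\in D$ be the eventual value of $f(z|m)$. Then $\psi$ is a homomorphism with $|\psi(f)|\le\|f\|_\infty$, so it induces a continuous homomorphism $\overline{\Lambda_T}\to G$. For $g\in D$ we have $\psi(g_{z|m})=g$ and $\|g_{z|m}\|_\infty=|g|$. Moreover, $g_{z|m}$ equals $1$ on any given finite set once $m$ is large. So $\psi$ maps $\Lambda_T$ onto $D$, and it maps neighborhoods of $1$ onto neighborhoods of $1$ in $D$. By Lemma~\ref{onto}, the induced homomorphism is onto $G$.
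\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
Identify $\widehat\Gamma\times\widehat\Lambda$ with a closed subgroup of $\mathbb U$, and put
$$G_T=\overline{\Gamma_T}\times\overline{\Lambda_T}.$$
An open subset of $\mathbb U$ meets $G_T$ iff it meets $G_{T'}$ for some finite tree $T'\subseteq T$. So $T\mapsto G_T$ is Borel. Clauses (1) and (2) follow from Lemmas~\ref{wf}, \ref{illf} and~\ref{quot}. If $G$ is non-archimedean, then $\boxplus=\max$, so $\widehat\Gamma$ and $\widehat\Lambda$ are non-archimedean. This gives (3).
\end{proof}

\section{Universality}

Theorem~\ref{main} is the case of the next theorem in which $\mathcal A$ has one element.

\begin{theorem}\label{families}
Let $H\sqsubseteq L$ denote one of the relations ``$L$ contains $H$'', ``$H$ is a quotient of $L$'' and ``$L$ involves $H$''. Let $\mathcal A\subseteq\mathcal P$ be analytic, and put
$$\mathcal A^\downarrow=\{H\in\mathcal P:\exists L\in\mathcal A\,(H\sqsubseteq L)\}.$$
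\begin{enumerate}
\item[(1)] If all CLI groups belong to $\mathcal A^\downarrow$, then all Polish groups do.
\item[(2)] If all non-archimedean CLI groups belong to $\mathcal A^\downarrow$, then all non-archimedean Polish groups do.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be a Polish group, non-archimedean in case (2), and let $T\mapsto G_T$ be given by Theorem~\ref{trees}. By Lemma~\ref{analytic}, the set $\{T:G_T\in\mathcal A^\downarrow\}$ is analytic. By hypothesis it includes all well-founded trees, so it also includes an ill-founded tree $T$. Then $G\sqsubseteq G_T$. Since $\sqsubseteq$ is transitive, $G\in\mathcal A^\downarrow$.
\end{proof}

In particular, an analytic property of Polish groups that is invariant under isomorphism and passes to closed subgroups, or to quotients, holds for all Polish groups as soon as it holds for the CLI ones.

\begin{corollary}\label{complete}
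Each of the following subsets of $\mathcal P$ is complete analytic, and cannot be separated from the set of CLI groups by a Borel set:
\begin{enumerate}
\item[(1)] the universal groups;
\item[(2)] the surjectively universal groups;
\item[(3)] the groups containing $S_\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathbb V$ be a surjectively universal Polish group \cite{ding}. A group is universal iff it contains $\mathbb U$, and it is surjectively universal iff $\mathbb V$ is a quotient of it. So the three sets are analytic by Lemma~\ref{analytic}. None of them has a CLI member, because no CLI group involves $S_\infty$.

Apply Theorem~\ref{trees} to $G=\mathbb U\times\mathbb V$. Then $G_T$ lies in all three sets if $T$ is ill-founded, and is CLI otherwise. Both assertions follow.
\end{proof}

Theorem~\ref{main} concerns the whole hierarchy, and our method does not settle the corresponding problem for a single level. Doucha~\cite{doucha} constructed a universal group among the Polish groups with a compatible two-sided invariant metric, which are the $2$-balanced groups. In contrast, Gao and Xuan~\cite{GX} showed that the non-archimedean groups of this kind have no universal member. We leave the following open.

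\begin{question}
Let $2<\alpha<\omega_1$. Is there a CLI group that contains all $\alpha$-balanced Polish groups?
\end{question}

\section{Boundedness of the hierarchy}

In this section we prove Theorem~\ref{dichotomy}. Let $H$ be a closed subgroup of $S_\infty$. For a finite $B\subseteq\omega$, let $H_B$ be the pointwise stabilizer of $B$. We identify $n$ with $\{0,\dots,n-1\}$, so that $\mathcal H=(H_n)$ is a decreasing neighborhood basis of $1$ with $H_0=H$.

We recall the notation of \cite{DW}. If $H$ acts continuously on a countable discrete set $Y$, the orbit tree $T^Y_{\mathcal H}$ consists of the pairs $(n,O)$, where $O$ is an $H_n$-orbit with more than one point. Here $(n,O)<(m,O')$ iff $n<m$ and $O\supseteq O'$. If $H$ is CLI, this tree is well-founded \cite[Lemma 3.3]{DW}. For a well-founded orbit tree $R$, we write $\rho(R)$ for its rank and $R_t$ for the subtree with root $t$. If $t\notin R$, then $R_t$ is empty and has rank $0$. A CLI group $H$ is {\it $\alpha$-CLI} if
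$$\rho\big(T^{H/H_k}_{\mathcal H}\big)\le\omega\cdot\alpha\quad\mbox{for all }k<\omega.$$
This property depends only on the topological group $H$ \cite[Section 3]{DW}.

We need two more ranks. The first is a variant of a rank of Deissler~\cite{deissler}, which was related to the CLI hierarchy in \cite{AP}. The second is due to Allison~\cite{allison}.

\begin{definition}
Let $a\in\omega$ and let $B\subseteq\omega$ be finite. If $H_B$ fixes $a$, put $\Drk(a,B)=\Krk(a,B)=0$. For $\alpha>0$, declare $\Drk(a,B)\le\alpha$ if there is a finite $C$ such that $\Drk(ha,B\cup C)<\alpha$ for all $h\in H_B$. Declare $\Krk(a,B)\le\alpha$ if one of the following holds:
\begin{enumerate}
\item[(K1)] there is a finite $C$ such that $\Krk(ha,B\cup C)<\alpha$ for all $h\in H_B$;
\item[(K2)] for all $h\in H_B$, $\Krk(a,B\cup\{ha\})<\alpha$ or $\Krk(ha,B\cup\{a\})<\alpha$.
\end{enumerate}
Each rank is the least such ordinal, and is $\infty$ if there is none.
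\end{definition}

Whether a rank is $\infty$ does not change if the points of $C$ have to be added one at a time. Routine inductions show that both ranks are $H$-invariant, and that they do not increase when $B$ is replaced by a set $B'$ with $H_{B'}\subseteq H_B$. Moreover,
\begin{equation}\label{sum}
\Drk(a,B)\le\Drk(a,B\cup\{c\})+\Drk(c,B).
\end{equation}
To see this, assume that the right-hand side is an ordinal, and use induction on $\beta=\Drk(c,B)$. If $\beta=0$, then $H_B=H_{B\cup\{c\}}$. Otherwise, let $C$ witness $\Drk(c,B)\le\beta$. For each $h\in H_B$,
$$\begin{array}{ll}\Drk(ha,B\cup C)&\le\Drk(ha,B\cup C\cup\{hc\})+\Drk(hc,B\cup C)\cr&<\Drk(a,B\cup\{c\})+\beta.\end{array}$$

The following is part of the main theorem of \cite{allison}.

\begin{theorem}[Allison]\label{allison}
If a closed subgroup $H$ of $S_\infty$ does not involve $S_\infty$, then $\Krk(a,\emptyset)<\infty$ for every $a\in\omega$.
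\end{theorem}

The key point is that, for CLI groups, clause (K2) can only lower the rank by a bounded amount.

\begin{lemma}\label{KtoD}
Suppose that $H$ is CLI. If $\Krk(a,B)\le\alpha$, then $\Drk(a,B)<\omega^{\alpha+1}$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being clear. By the inductive hypothesis, every pair with $\Krk<\alpha$ has $\Drk<\omega^\alpha$. So (K1) gives $\Drk(a,B)\le\omega^\alpha$.

Assume (K2), and let $O=H_B\cdot a$. For $x,y\in O$, define
$$x\preceq y\iff\Drk(x,B\cup\{y\})<\omega^\alpha.$$
This relation is reflexive and $H_B$-invariant. Any two points are comparable by (K2). It is transitive by \eqref{sum}, since $\omega^\alpha$ is closed under addition. Call a subset of $O$ {\it bounded} if it has a $\preceq$-upper bound in $O$.

Fix $n_0$ with $B\subseteq n_0$. We claim that, for some $n\ge n_0$, all $H_n$-orbits in $O$ are bounded. Otherwise, choose for each $n\ge n_0$ a point $z_n\in O$ such that $H_n\cdot z_n$ is unbounded. Every unbounded $H_n$-orbit contains a point $x$ with $z_{n+1}\preceq x$. Then $H_{n+1}\cdot x$ is unbounded, since a bound for it would also bound $H_{n+1}\cdot z_{n+1}$. So there is a decreasing sequence of unbounded $H_n$-orbits, $n\ge n_0$. None of them is a singleton, which contradicts the well-foundedness of $T^\omega_{\mathcal H}$.

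Fix $n$ as in the claim. Let $x\in O$, and let $y$ bound $H_n\cdot x$. Then $\Drk(hx,n\cup\{y\})<\omega^\alpha$ for all $h\in H_n$, so $\Drk(x,n)\le\omega^\alpha$. This holds for every $x\in O$. Hence $\Drk(a,B)\le\omega^\alpha+1<\omega^{\alpha+1}$.
\end{proof}

The next lemma also follows from the more precise comparison in \cite[Section 3]{DW2}. We include the short argument.

\begin{lemma}\label{DtoCLI}
Suppose that $H$ is CLI, $\beta<\omega_1$, and $\Drk(a,\emptyset)\le\beta$ for all $a\in\omega$. Then $H$ is $(\beta+1)$-CLI.
\end{lemma}

\begin{proof}
Fix $k$, let $Y$ be the set of $k$-tuples of natural numbers, and let $R=T^Y_{\mathcal H}$. We show by induction on $\gamma$ that, if $\Drk(a,n)\le\gamma$ for every entry $a$ of $\bar a\in Y$, then
$$\rho(R_{(n,H_n\cdot\bar a)})<\omega\cdot(\gamma+1).$$
If $\gamma=0$, this subtree is empty. If $\gamma>0$, choose $m>n$ so large that it includes a witnessing set $C$ for each entry of $\bar a$. Then every entry $a'$ of every $\bar a'\in H_n\cdot\bar a$ has $\Drk(a',m)<\gamma$. By the inductive hypothesis, $\rho(R_{(m,H_m\cdot\bar a')})<\omega\cdot\gamma$. Hence $\rho(R_{(n,H_n\cdot\bar a)})\le\omega\cdot\gamma+(m-n)$, by \cite[Proposition 2.2]{DW}.

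Since $H/H_k$ is isomorphic to the orbit of $(0,\dots,k-1)$, the case $n=0$, $\gamma=\beta$ proves the lemma.
\end{proof}

We also need an instance of the usual boundedness argument for inductive definitions. We regard $S_\infty$ as a closed subgroup of $\mathbb U$.

\begin{lemma}\label{bounded}
Let $\mathcal A$ be an analytic set of closed subgroups of $S_\infty$, none of which involves $S_\infty$. Then there is $\gamma<\omega_1$ such that $\Krk(a,\emptyset)\le\gamma$ for all $H\in\mathcal A$ and $a\in\omega$.
\end{lemma}

\begin{proof}
Let $Z$ be the countable set of all pairs $(a,B)$. For $A\subseteq Z$, let $\partial_H(A)$ consist of the pairs $(a,B)$ such that
\begin{enumerate}
\item[(a)] $H_B$ does not fix $a$;
\item[(b)] for every finite $C$ there is $h\in H_B$ with $(ha,B\cup C)\in A$; and
\item[(c)] there is $h\in H_B$ with $(a,B\cup\{ha\})\in A$ and $(ha,B\cup\{a\})\in A$.
\end{enumerate}
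The map $(H,A)\mapsto\partial_H(A)$ is Borel, and it is monotone in $A$. From the definition of the rank, $\{\Krk>\beta\}\subseteq\partial_H(\{\Krk\ge\beta\})$ for every $\beta$. Also, if $A\subseteq\partial_H(A)$, then all pairs in $A$ have $\Krk=\infty$. For $H\in\mathcal A$, Theorem~\ref{allison} and monotonicity in $B$ show that such an $A$ is empty.

Let $W$ be the set of strict linear orders $\lhd$ on $\omega$ for which there are $H\in\mathcal A$ and non-empty sets $A_n\subseteq Z$ such that
$$m\lhd n\ \Rightarrow\ A_n\subseteq\partial_H(A_m).$$
Then $W$ is analytic. Every order in $W$ is a well-order. Indeed, if $(n_j)$ were $\lhd$-decreasing, the non-empty set $A=\bigcup_jA_{n_j}$ would satisfy $A\subseteq\partial_H(A)$.

Suppose that there is no $\gamma$ as in the lemma. Given a well-order on $\omega$, let $\beta_n$ be the position of $n$ in it. Choose $H\in\mathcal A$ having a pair of rank at least $\sup_n\beta_n$, and put $A_n=\{\Krk\ge\beta_n\}$. This shows that the well-order is in $W$. So the set of well-orders on $\omega$ is analytic, a contradiction.
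\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
If $L$ involves $S_\infty$, then it involves all non-archimedean Polish groups. Since the hierarchy is proper \cite[Theorem 1.4]{DW}, alternative (2) fails.

Suppose that $L$ does not involve $S_\infty$. Let $\mathcal A$ be the set of closed subgroups of $S_\infty$ involved in $L$. It is analytic by Lemma~\ref{analytic}, and none of its members involves $S_\infty$. Let $\gamma$ be given by Lemma~\ref{bounded}. By Lemmas~\ref{KtoD} and~\ref{DtoCLI}, every CLI member of $\mathcal A$ is $(\omega^{\gamma+1}+1)$-CLI. Every non-archimedean group involved in $L$ is isomorphic to a member of $\mathcal A$, so (2) holds.
\end{proof}

A Polish group $L$ satisfies the {\it topological Vaught conjecture on analytic sets} if, for every continuous action of $L$ on a Polish space, each analytic set either meets only countably many orbits or includes a perfect set of points from distinct orbits. Hjorth~\cite{hjorth} proved that this holds iff $L$ does not involve $S_\infty$. We conclude:

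\begin{corollary}
A Polish group $L$ satisfies the topological Vaught conjecture on analytic sets iff there is $\alpha<\omega_1$ such that every non-archimedean CLI group involved in $L$ is $\alpha$-CLI.
\end{corollary}

\end{document}
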